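\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cx}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fghat}{{\widehat\fg}}
\newcommand{\sln}{{\mathfrak{sl}_N}}
\newcommand{\slnhat}{{\widehat{\mathfrak{sl}}_N}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\FF}{{\mathfrak F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
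\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\gs}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{{\rm d}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\proof}{\noindent{\bf Proof\ \ }}
\newcommand{\qed}{\hfill $\Box$\medskip}

\title{Tensor Products of Irreducible Modules for\\ Extended Affine Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent
{\bf Abstract.}
We study tensor products of the irreducible modules that Billig and Lau constructed for twisted toroidal extended affine Lie algebras. Each of these modules has a level and a direction. In nullity at least three, any number of modules with distinct levels, and with distinct directions in a half-space, have an irreducible tensor product. For two modules of equal level in transversal directions, we show that reducibility is governed by the fusion product of an affine-Virasoro algebra. This gives a Clebsch-Gordan rule for the ordinary tensor product whose coefficients are the Verlinde numbers.

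\bigskip

\noindent
{\bf MSC: } 17B67, 17B69, 17B10.

\noindent
{\bf Keywords: } extended affine Lie algebras, twisted toroidal Lie algebras, tensor products, fusion rules.
\end{small}

\setcounter{section}{-1}
\section{Introduction}

Extended affine Lie algebras (EALAs) are the higher nullity relatives of the affine Kac-Moody algebras \cite{AABGP}. Outside of one family in type A, they are built from twisted multiloop algebras by adding central elements and vector fields \cite{ABFP,Ne}. Adding all divergence zero vector fields gives the twisted toroidal EALAs. Irreducible modules for these algebras were constructed with vertex operators by Billig \cite{B} and by Billig and Lau \cite{BL2}. Later work has concentrated on classifying modules with finite-dimensional weight spaces and on the link with vertex algebras. (See \cite{CLT1,CLT2,Pal}, for example.)

Once irreducible modules are available, one wants to decompose their tensor products. For an affine algebra, the tensor product of two nontrivial standard modules has infinite length. The finite fusion rules of conformal field theory come from a different operation, defined by means of a punctured sphere. We show that in higher nullity the ordinary tensor product is often irreducible, and that the fusion rules appear when irreducibility fails.

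To state the results, let $\cE$ be a twisted toroidal EALA of nullity $N+1$. The construction of \cite{BL2} singles out one of the variables of the torus. A module $\cM$ obtained from it therefore has a {\em direction} $w$, which is a primitive vector in $\Z^{N+1}$, as well as a {\em level} $c\in\Cx$. A tensor product of such modules has infinite-dimensional weight spaces, so it lies outside the classifications mentioned above.

Our first result, Theorem \ref{irrthm}, concerns modules $\cM_1,\ldots,\cM_k$ whose levels are distinct and whose directions are distinct and lie in an open half-space. If $N\geq2$, then $\cM_1\ot\cdots\ot\cM_k$ is irreducible and determines its factors. There is no genericity or integrability assumption. For $N=1$, irreducibility holds for two factors and fails for more.

Our second result, Theorem \ref{fusthm}, concerns two modules of the same level whose directions $w_1,w_2$ are {\em transversal}, that is, part of a basis of $\Z^{N+1}$. Here we assume that $\cE$ is untwisted or that the modules are integrable. We prove that every proper quotient of $\cM_1\ot\cM_2$ is bounded in the direction $w_1+w_2$, and we give a necessary and sufficient condition for irreducibility in terms of a fusion module $\cH$. When $N\geq 2$ and $\cH$ is a finite direct sum of simple positive energy modules, we find all the submodules. There is an exact sequence
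$$0\longrightarrow\cP_0\longrightarrow\cM_1\ot\cM_2\longrightarrow\bigoplus_H\cM(H)^\vee\longrightarrow0,$$
in which $\cP_0$ is irreducible and lies in every nonzero submodule. The sum runs over those summands $H$ of $\cH$ that satisfy an explicit congruence, and each $\cM(H)^\vee$ is a module of Billig and Lau with direction $w_1+w_2$. In nullity two, every summand of $\cH$ contributes a $\Z$-indexed family of composition factors instead. We do not treat equal levels for non-transversal directions or for more than two factors.

The closest earlier results that we know of concern the tensor product of a highest weight module with a loop module over an affine algebra. Chari and Pressley \cite{CP} found irreducible modules of this form, Adamovi\'c \cite{Ad} and Li \cite{Li2} related them to fusion rules, and Guo and Zhao \cite{GZ} gave an irreducibility criterion. Intertwining operators in which two directions add up were constructed by Awata, Feigin, and Shiraishi \cite{AFS} for quantum toroidal $\mathfrak{gl}_1$. The bracket in Borcherds' Lie algebras of physical states \cite{Bo} has the same feature. Tensor products of toroidal modules with different slopes also occur in the geometric work of DeHority \cite{De}.

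Section 1 recalls the algebras and their modules. In Section 2 we separate the tensor factors by polynomial interpolation, an idea that goes back to \cite{BB,CP}, and reduce irreducibility to a statement about traces in a product of local fields. Section 3 defines $\cH$, following Kazhdan and Lusztig \cite{KL} and Li \cite{Li1}, and proves that proper quotients are bounded. In Sections 4 and 5 we compute these quotients by restricting to the curve $t_1=1+t_0$, which is a sphere with three punctures inside the torus. The argument there is modelled on Blattner's theory of produced representations \cite{Bl}. Section 6 makes the answer explicit for integrable modules.

\section{Twisted Toroidal EALAs and their Modules}

Let $N\geq1$, and let $\gs_0,\ldots,\gs_N$ be commuting automorphisms of finite order of a finite-dimensional simple complex Lie algebra $\fg$, with normalized invariant form $(\cdot\,|\,\cdot)$. We rescale the variables of \cite{BL2} so that all twisting appears in fractional exponents. A bar denotes a class modulo the integers. For $p\in\Q^{N+1}$, let $\fg_{\ol p}$ be the subspace on which each $\gs_a$ acts by $\exp(2\pi\sqrt{-1}p_a)$, and put
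$$L(\fg;\gs)=\bigoplus_{p\in\Q^{N+1}}t^p\ot\fg_{\ol p},\qquad \cR=\Cx[t_0^{\pm1},\ldots,t_N^{\pm1}],\qquad\cK=\Omega^1_\cR/\dd\cR.$$
Write $k_a=\dd t_a/t_a$ and $d_a=t_a\partial/\partial t_a$. Let $\cS$ be the space of vector fields $\xi=\sum_{a=0}^N\xi_ad_a$ with $\xi_a\in\cR$ and $\sum_ad_a(\xi_a)=0$. The {\em twisted toroidal EALA} with parameter $\mu\in\Cx$ is
$$\cE=L(\fg;\gs)\oplus\cK\oplus\cS.$$
Here $[fx,gx']=fg[x,x']+(x|x')\,g\,\dd f$, the space $\cK$ commutes with $L(\fg;\gs)\oplus\cK$, and $\cS$ acts on both of these summands by the Lie derivative. The bracket of $\xi,\xi'\in\cS$ is the usual one plus $\mu\sum_{a,b}d_b(\xi_a)\,\dd(d_a(\xi'_b))$.

Let $\ft$ be the span of $d_0,\ldots,d_N$. The word {\em weight} always refers to $\ft$, and $M^\vee$ denotes the direct sum of the duals of the weight spaces of $M$. We have $\cE=\cE'\oplus\ft$, where the ideal $\cE'$ is spanned by $L(\fg;\gs)$, $\cK$, and the vector fields
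$$\xi^{ab}(f)=d_b(f)d_a-d_a(f)d_b,\qquad f\in\cR.$$
Any $N+1$ monomials whose exponents form a basis of $\Z^{N+1}$ will be called {\em coordinates}. The description of $\cE$ has the same form in all coordinates.

Fix $c\neq0,-h^\vee$, where $h^\vee$ is the dual Coxeter number of $\fg$, and set
\begin{equation}\label{constants}
\ell=1-\mu c,\qquad e=1-\frac{\ell(N+1)}{2N}.
\end{equation}
Let $\fu$ be the semidirect product of the Virasoro algebra with $\fghat(\gs_0)\oplus\slnhat$. Its modes are $L(j)$ and $x(j)$ for $x\in\sln$ and $j\in\Z$, together with $x(p_0)$ for $x\in\fg_{\ol p}$. We grade $\fu$ by $(\Cx/\Z)^N$, giving the last of these the degree $(\ol p_1,\ldots,\ol p_N)$ and the others degree zero. We consider modules on which the central elements of $\fghat(\gs_0)$, $\slnhat$, and the Virasoro algebra act by $c$, $\ell$, and $24e-2N$.

\begin{definition}
{\em A {\em coefficient module} of level $c$ is a graded-simple $\fu$-module $W=\bigoplus W_{\ol r}$ with these central charges, on which $L(0)$ is diagonalizable with finite-dimensional eigenspaces and with eigenvalues whose real parts are bounded below. Its lowest eigenspace is denoted by $W_{\rm top}$.}
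\end{definition}

Let $\FF=\Cx[u_{aj},v_{aj}\ |\ 1\leq a\leq N,\ j\geq1]$. We call its generators {\em oscillators}. On the space
$$\cM(W)=\bigoplus_{r\in\Cx^N}q^r\ot\FF\ot W_{\ol r}$$
we have the fields $L(z)=\sum L(j)z^{-j}$, $x(z)=\sum x(j)z^{-j}$, and
\begin{align*}
Y_a(z)&=q_a\exp\Big(\sum_{j\geq1}u_{aj}z^j\Big)\exp\Big(-\sum_{j\geq1}\frac{z^{-j}}{j}\frac{\partial}{\partial v_{aj}}\Big),\qquad K_a(z)=\frac{\theta Y_a(z)}{Y_a(z)},\\
D_a(z)&=\sum_{j\in\Z}D_a(j)z^{-j}=\sum_{j\geq1}jv_{aj}z^j+q_a\frac{\partial}{\partial q_a}+\sum_{j\geq1}\frac{\partial}{\partial u_{aj}}z^{-j},
\end{align*}
where $\theta=z\,\partial/\partial z$. Functions and forms on the torus become fields under the substitution $t_0=z$, $t_a=Y_a(z)$. For $\xi\in\cS$ and $1\leq a,b\leq N$, put
\begin{equation}\label{etaJ}
\eta_a=\xi_a-K_a\xi_0,\qquad J_{ba}=d_b(\xi_a)-K_a\,d_b(\xi_0).
\end{equation}
We write $\CT$ for the constant term in $z$, $E_{ba}$ for the matrix units, and $A^\circ$ for the traceless part of a matrix $A$.

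\begin{theorem}\label{BLthm}{\em \cite[Thm.~5.1]{BL2}}
For every coefficient module $W$, the following formulas make $\cM(W)$ an irreducible $\cE$-module. A form $\omega\in\cK$ acts by $c\Res_{z=0}\omega$, an element $fx\in L(\fg;\gs)$ acts by $\CT(f\,x(z))$, and $\xi\in\cS$ acts by
\begin{equation}\label{action}
\CT\Big(\sum_{a=1}^N:\!D_a\eta_a\!:+\,\xi_0\,(e-L(z))+\sum_{a,b=1}^NJ_{ba}E^\circ_{ba}(z)-\mu c\sum_{a=1}^Nd_a(\xi_0)\,\theta K_a\Big).
\end{equation}
In the normally ordered product, the $D_a(j)$ with $j\geq0$ act first.\qed
\end{theorem}

We have only changed the notation of \cite{BL2}. By the Sugawara construction, $W$ is the tensor product of an irreducible module for the $\slnhat$-Virasoro algebra with a graded-simple $\fghat(\gs_0)$-module, and the latter comes from a thin covering \cite{BL1}. Our grading group absorbs the factor $q^\alpha$ that is permitted in \cite{BL2}. We have multiplied the fields by $z$ or $z^2$, and added the constant $e$ to the action of $d_0$. Formula (\ref{action}) then follows by expanding $(\omega_{\rm Hyp})_{(-1)}q^r=\sum_a(u_{a1}v_{a1}+2r_au_{a2})q^r$ and integrating by parts.

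A module of the form $\cM(W)$, in any coordinates, will be called a {\em vertex operator module}. Its {\em direction} $w$ is the linear form $p\mapsto\langle w,p\rangle$ that gives the exponent of the first coordinate in the monomial $t^p$. The module is {\em bounded} in the direction $w$, meaning that $\re\langle w,\nu\rangle$ is bounded above on its weights $\nu$. The maximum is attained on the {\em top} $\bigoplus_r q^r\ot(W_{\rm top})_{\ol r}$, and an irreducible bounded module is determined by its top. Let $L(0)=h$ on $W_{\rm top}$. The elements of $\cE$ that do not involve $t_0$ act on the top by
\begin{equation}\label{top}
\begin{gathered}
fx\mapsto f(q)\,x(0),\qquad fk_a\mapsto\delta_{a0}\,c\,f(q),\\
\xi\mapsto\sum_{a\geq1}\xi_a(q)\,q_a\frac{\partial}{\partial q_a}+\sum_{a,b\geq1}d_b(\xi_a)(q)\,E^\circ_{ba}(0)+(e-h)\,\xi_0(q).
\end{gathered}
\end{equation}
A change of coordinates that fixes $w$ preserves the shape of (\ref{top}), up to regrading $W$ and twisting it by an automorphism. A vertex operator module may therefore be written as $\cM(W)$ in any coordinates with the right direction. Dualizing (\ref{top}) shows that $\cM(W)^\vee$ is a vertex operator module of level $c$ and direction $-w$, whose coefficient module is contragredient to $W$.

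\section{Irreducibility}

Throughout this section, $\cM_1,\ldots,\cM_k$ are vertex operator modules with levels $c_i$. Their directions $w_i$ are assumed to be distinct and to lie in an open half-space. We put $\cP=\cM_1\ot\cdots\ot\cM_k$, with $k\geq 2$.

\begin{theorem}\label{irrthm}
Suppose that $c_1,\ldots,c_k$ are distinct.

(i) If $N\geq2$ or $k=2$, then $\cP$ is an irreducible $\cE$-module.

(ii) If $N\geq2$, then two tensor products of this kind are isomorphic only when their factors are isomorphic up to order.
\end{theorem}

We prepare the proof with three lemmas. Only the third uses the assumption on the levels.

Write each $\cM_i$ in its own coordinates, and let $\rho_i$ be the action of $\cE$ on the $i$th factor of $\cP$. Let $\cO$ be the algebra generated by the variables $q_a^{\pm1}$ and $u_{aj}$ of all the factors. Its units are the nonzero multiples of the Laurent monomials in the $q$'s. In the coordinates of $\cM_i$, define
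$$\gamma_i:\ \cR\rightarrow\cO((z_i)),\qquad t_0\mapsto z_i,\qquad t_a\mapsto q_a\exp\Big(\sum_{j\geq1}u_{aj}z_i^j\Big).$$
Filter $\cP$ by the degree in all the variables $v_{aj}$. Then $\gr\cP$ is a free $\cO$-module. A form $\omega\in\cK$ preserves the filtration, and it acts on $\gr\cP$ by its {\em symbol}
$$\phi(\omega)=\sum_{i=1}^kc_i\Res\gamma_i(\omega)\in\cO.$$
Let $\cO_\cK\subseteq\cO$ be the unital subalgebra generated by $\phi(\cK)$.

The directions generate a pointed cone. We number them so that $w_1$ spans an extreme ray, and we use the coordinates of $\cM_1$. Call $r\in\Z^{N+1}$ {\em adapted} if $\langle w_1,r\rangle=0$ and $\langle w_i,r\rangle>0$ for $i>1$. The adapted vectors span the hyperplane $w_1^\perp$. For adapted $r$ and $j\geq 1$, the form $\kappa_j=t^{jr}k_0$ has symbol $c_1q^{jr}$, which is a unit of $\cO$.

\begin{lemma}\label{interpolation}
Let $r$ be adapted and $m\in\cP$. Let $\xi\in\cE'$, or let $\xi\in\ft$ with $\xi(t^r)=0$. Then $\kappa_n\rho_1(\xi)m\in U(\cE)m$ for all large $n$.
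\end{lemma}
\proof
We may assume that $\xi$ is the member with $j=0$ of one of the families
$$\xi_{(j)}=t^{p+jr}x,\qquad t^{p+jr}k_a,\qquad\xi^{ab}(t^{p+jr}),\qquad t^{jr}d,$$
where $d\in\ft$ and $d(t^r)=0$. Write $m=\sum_sm_s\ot m'_s$ with $m_s\in\cM_1$. The formulas of Theorem \ref{BLthm} show that $q^{-nr}\kappa_{n-j}\xi_{(j)}m_s$ is a polynomial function of $(n,j)$ with values in $\cM_1$. Let $g$ bound its degree. Since $r$ is adapted, there is a $j_0$ such that $\xi_{(j)}$ and $\kappa_j$ annihilate every $m'_s$ for $j\geq j_0$. For $n\geq2j_0+g$, Lagrange interpolation in $j$ gives
\begin{equation}\label{lagrange}
\kappa_n\rho_1(\xi)m=\sum_{j=j_0}^{j_0+g}a_j\,\kappa_{n-j}\xi_{(j)}m,
\end{equation}
with numbers $a_j$ that depend only on $j_0$ and $g$.
\qed

\begin{lemma}\label{separate}
Let $N\geq2$ or $k=2$. Let $\cN\subseteq\cP$ be a submodule, and suppose that every element of $\cK$ whose symbol is a unit of $\cO$ acts injectively on $\cP/\cN$. Then $\cN=\cM_1\ot\cN'$ for a submodule $\cN'$ of $\cM_2\ot\cdots\ot\cM_k$.
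\end{lemma}
\proof
By Lemma \ref{interpolation}, $\cN$ is stable under $\rho_1(\cE')$, and under $\rho_1(d)$ whenever $d\in\ft$ annihilates $t^r$ for some adapted $r$. If $N\geq2$, these $d$ span $\ft$. If $N=1$ and $k=2$, they span the line corresponding to $w_1$. By symmetry, $\cN$ is then stable under $\rho_2(d)$ for $d$ in the line corresponding to $w_2$, and hence under $\rho_1(d)=d-\rho_2(d)$. In both cases $\cN$ is stable under $\rho_1(\cE)$. The claim now follows from Schur's lemma and the density theorem.
\qed

\begin{lemma}\label{units}
If $c_1,\ldots,c_k$ are distinct, then every unit of $\cO$ that lies in $\cO_\cK$ is a unit of $\cO_\cK$.
\end{lemma}
\proof
Choose a monomial $z=t^p\in\cR$ with $n_i=\langle w_i,p\rangle>0$ for all $i$. Let $F$ be the field of fractions of $\cO$. Through $\gamma_i(z)$, the field $F_i=F((z_i))$ is a totally ramified extension of $F((z))$ of degree $n_i$. Thus $B=F_1\times\cdots\times F_k$ is an algebra of dimension $n=\sum n_i$ over $F((z))$, and $\cR$ maps to it by $(\gamma_1,\ldots,\gamma_k)$. Consider the weighted trace
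$$\tau(b_1,\ldots,b_k)=\sum_ic_i\tr_{F_i/F((z))}(b_i).$$
For $g\in\cR$, the coefficient of $z^j$ in $\tau(g)$ is $\phi(gz^{-j-1}\dd z)$. Hence $\tau(\cR)\subseteq\cO_\cK((z))$.

Next we choose $p_1,\ldots,p_k\in\Z^{N+1}$ such that the integers $l_i=\langle w_i,p_i\rangle$ satisfy
$$l_i<\langle w_i,p_j\rangle\quad\hbox{and}\quad l_i/n_i\neq l_j/n_j\quad(i\neq j),\qquad\gcd(l_i,n_i)=1.$$
The first condition holds if each $p_i$ is within a bounded distance of $-\varrho\,w_i/|w_i|$ and $\varrho$ is large. The others can be met by bounded changes, because $w_i$ is primitive. Let $f=\sum_it^{p_i}$. The conjugates of $\gamma_i(f)$ over $F((z))$ have leading terms $\zeta\,y_i\,z^{l_i/n_i}$, where $\zeta^{n_i}=1$ and $y_i$ is a fractional monomial in the $q$'s. These $n$ terms are distinct, so $1,f,\ldots,f^{n-1}$ is a basis of $B$. The determinant
$$\Delta=\det\big(\tau(f^{a+a'})\big)_{0\leq a,a'<n}\in\cO_\cK((z))$$
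is $\prod c_i^{n_i}$ times the discriminant of $f$. Its leading coefficient $\Delta_0\in\cO_\cK$ is therefore a unit of $\cO$.

In our basis, the matrix of multiplication by $b\in B$ is $(\tau(f^{a+a'}))^{-1}(\tau(bf^{a+a'}))$. For $b\in\cR$ its entries lie in $\Delta^{-1}\cO_\cK((z))$, and so does the ordinary trace of $b$. Now let $b=(c_1^{-1},\ldots,c_k^{-1})$. Then $\tau(bg)$ is the ordinary trace of $g$, so the matrix of $b$ has entries in $\Delta^{-2}\cO_\cK((z))$. Since the $c_i$ are distinct, the primitive idempotents $\varepsilon_i$ of $B$ are polynomials in $b$ with complex coefficients. It follows that there is an integer $s$ with
$$\Delta^s\det\Big(\sum_i\varepsilon_ig_i\Big)\in\cO_\cK((z))\qquad\hbox{for all }g_1,\ldots,g_k\in\cR.$$
We may assume that $s$ is divisible by $n'=n_1\cdots n_k$.

Take $g_i=t^{r_i}$ with $\langle w_i,r_i\rangle=0$. The determinant is the product of the norms of the $\gamma_i(g_i)$, and its leading coefficient is $\prod_iq^{n_ir_i}$, each factor being written in the variables of $\cM_i$. Thus $\Delta_0^s\,y^{n'}\in\cO_\cK$ for every unit $y$ of $\cO$. Replacing $y$ by $y\Delta_0^{-s/n'}$, we get $y^{n'}\in\cO_\cK$ for every unit $y$. If $y$ itself lies in $\cO_\cK$, then so does $y^{-1}=y^{n'-1}y^{-n'}$.
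\qed

We can now prove Theorem \ref{irrthm}. Suppose that the symbol of $\kappa\in\cK$ is a unit of $\cO$. By Lemma \ref{units}, there is a $g\in U(\cK)$ such that $1-g\kappa$ is zero on $\gr\cP$, and so is locally nilpotent on $\cP$. Hence $\kappa$ acts injectively on every quotient of $\cP$. Part (i) follows from Lemma \ref{separate} by induction on $k$.

For (ii), let $0\neq r\in\Z^{N+1}$. If $\langle w_i,r\rangle>0$ for all $i$, then each vector of $\cP$ is annihilated by the forms $t^{jr}k_a$ for large $j$. If $\langle w_i,r\rangle\leq0$ for some $i$, then for every $j\geq 1$ one of these forms has a symbol that involves the variables of $\cM_i$, so it acts injectively. Thus $\cP$ determines the cone generated by the directions. Two isomorphic products then share an extreme direction $w_1$ and have the same adapted vectors. By (\ref{lagrange}) and the injectivity of $\kappa_n$, an isomorphism intertwines the two actions $\rho_1$. The first factors are therefore isomorphic, as are the products of the remaining factors. We conclude by induction.\qed

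\noindent
{\bf Remark.} The directions must be distinct. If $\cM_1$ and $\cM_2$ are written in the same coordinates, with variables $q_a$ and $q'_a$, then (\ref{top}) shows that the multiples of the $q_a-q'_a$ in the top of $\cM_1\ot\cM_2$ generate a proper submodule. The restriction on $k$ in nullity two is also needed. When $N=1$, the field $\eta_1$ attached to $\xi^{10}(f)$ is $\theta f$, which has no constant term. So $q_1$ commutes with $\cE'$ on each factor. For $k\geq3$, some nontrivial monomial in these $k$ operators has weight zero, and it is a nonscalar endomorphism of $\cP$.

\section{Tensor Products at Equal Levels}

From now on $\cP=\cM(W_1)\ot\cM(W_2)$, where both factors have level $c$ and their directions $w_1,w_2$ are transversal. We choose $t_0,\ldots,t_N$ so that the three systems of coordinates
\begin{equation}\label{three}
(t_0,t_1,t_2,\ldots,t_N),\qquad(t_0^{-1},t_1/t_0,t_2,\ldots,t_N),\qquad(t_1,t_0,t_2,\ldots,t_N)
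\end{equation}
have directions $w_1$, $w_2$, and $-w_1-w_2$. The factors of $\cP$ are written in the first two systems, and the operators of the second factor carry a prime.

\subsection{The fusion module}

Let $C$ be the curve in the torus given by
$$t_0=z,\qquad t_1=y=1+z,\qquad t_2=\cdots=t_N=1.$$
Its punctures $z=0,\infty,-1$ have the local parameters $z$, $1/z$, $y$, which are the first coordinates in (\ref{three}). Put $\cR_C=\Cx[z^{\pm1},y^{-1}]$ and
$$\fu_C=\Big(\sum_pz^{p_0}y^{p_1}\ot\fg_{\ol p}\ \oplus\ \cR_C\ot\sln\Big)\rtimes\cR_C\,\partial_z,$$
where fractional powers are taken to be positive for $z>0$.

Let $\cW=W_1\ot W_2$. It is spanned by tensors $m=m_1\ot m_2$ of homogeneous eigenvectors of $L(0)$. Modulo $\Z^{N+1}$, the weight of a vector $q^rq'^{r'}\ot m\in\cP$ depends only on $m$. This grades $\cW$ by $(\Cx/\Z)^{N+1}$. We write $\cW^\vee$ for the graded dual, with $\cW^\vee_{\ol\lambda}=(\cW_{-\ol\lambda})^*$.

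An element $u\in\fu_C$ acts on $W_1$ through its expansion in $z$, with $z^jx\mapsto x(j)$ and $-z^{j+1}\partial_z\mapsto L(j)$. It acts on $W_2$ in the same way through its expansion in $1/z$. Let $\pi_0(u)$ be the sum of these two operators on $\cW$, and put $u\psi=-\psi\circ\pi_0(u)$ for $\psi\in\cW^\vee$. This action is projective. The three local parameters differ by M\"obius transformations, so the residue theorem shows that its cocycle is the usual residue cocycle at $y=0$, with the same central charges.

Let $\varpi=E_{11}^\circ$. For an eigenvector $x\in\sln$ of ${\rm ad}\,\varpi$, write $[\varpi,x]=\varpi_xx$. For rational $j>0$, let $\fu_C^{\geq j}$ be the span of the elements
$$z^{p_0}y^{p_1}x\ \ (x\in\fg_{\ol p}),\qquad z^ly^{i+\varpi_x}x\ \ (x\in\sln),\qquad z^ly^{i+1}\partial_z,$$
where $p_1\geq j$, and $l,i$ are integers with $i\geq j$.

\begin{definition}
{\em A functional $\psi\in\cW^\vee$ has {\em depth at most} $D\geq 0$ if $u_1\cdots u_s\psi=0$ whenever $u_i\in\fu_C^{\geq j_i}$ and $\sum j_i>D$. The {\em fusion module} $\cH$ is the space of functionals of finite depth.}
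\end{definition}

This is the construction of the dual fusion product in \cite{KL}, with a shifted filtration. The space $\cH$ is graded and stable under $\fu_C$. Expansion in $y$, with $z^{p_0}=\exp(\pi\sqrt{-1}p_0)(1-y)^{p_0}$, defines modes $x(j)$ and $L(j)$ on it. We twist them by the spectral flow automorphism that fixes the modes of $\fg$ and has
\begin{equation}\label{flow}
\begin{aligned}
x^\sharp(j)&=x(j+\varpi_x)+\delta_{j0}\,\ell\tr(\varpi x)\qquad(x\in\sln),\\
L^\sharp(j)&=L(j)+\varpi(j)+\delta_{j0}\,\ell\,(N-1)/2N.
\end{aligned}
\end{equation}
We always regard $\cH$, by means of (\ref{flow}), as a module for the algebra $\fu$ of the third system in (\ref{three}). Its $(\Cx/\Z)^N$-grading is obtained by forgetting $\ol\lambda_1$.

If $0\neq\psi\in\cH_{\ol\lambda}$ and $L^\sharp(0)\psi=h\psi$, we call $\ol\lambda_1+h-e\in\Cx/\Z$ the {\em defect} of $\psi$. The modes preserve the defect. So if a graded submodule $H\subseteq\cH$ is a coefficient module, then it has a single defect $\epsilon(H)$. We form $\cM(H)$ in the third system of coordinates. For $\chi\in\Cx$, we let $\cM(H,\chi)$ be the result of adding $\chi$ to the action of $d_1$, while leaving the action of $\cE'$ and of the other $d_a$ unchanged.

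\begin{theorem}\label{fusthm}
Assume that $\gs_0=\cdots=\gs_N=1$, or that $W_1$ and $W_2$ are integrable over the twisted affine algebras of $\fg$ that act on them.

(i) The quotient of $\cP$ by any nonzero submodule is bounded in the direction $w_1+w_2$.

(ii) For $N\geq2$, the module $\cP$ is reducible if and only if $\cH$ contains a vector of defect zero that is annihilated by all positive modes. For $N=1$, it is reducible if and only if $\cH\neq0$.

\smallskip\noindent
Suppose in addition that $\cH=H_1\oplus\cdots\oplus H_s$, where the $H_i$ are graded submodules and are coefficient modules.

(iii) If $N\geq2$, then $\cP$ has an irreducible submodule $\cP_0$ that lies in every nonzero submodule, and
$$\cP/\cP_0\cong\bigoplus_{\epsilon(H_i)=0}\cM(H_i)^\vee.$$

(iv) If $N=1$ and $s\geq1$, then $\cP$ has no irreducible submodule, and its proper quotients have finite-dimensional weight spaces. Its irreducible subquotients are the modules $\cM(H_i,\chi)^\vee$ with $\ol\chi=\epsilon(H_i)$. Each pair $(i,\chi)$ contributes exactly one composition factor to every sufficiently large proper quotient.
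\end{theorem}

\subsection{Boundedness of proper quotients}

Let $\fu_{\leq-1}$ be the span of the modes $L(j)$ and $x(j)$ with $j\leq-1$.

\begin{lemma}\label{cofinite}
The spaces $W_i/\fu_{\leq-1}W_i$ are finite-dimensional.
\end{lemma}
\proof
In the untwisted case the quotient is the top of $W_i$. In general, choose a triangular decomposition of the twisted affine algebra whose negative part $\fn_-$ contains all negative modes and lies in the span of the nonpositive modes. Then $\fn_-$ acts on the quotient through a finite-dimensional Lie algebra, and it generates the quotient from the top. Its Chevalley generators act locally nilpotently. The elements of a finite-dimensional Lie algebra that act locally finitely on a finitely generated module form a subalgebra \cite[\S2]{Fe}. So all of $\fn_-$ acts locally finitely, and the quotient is finite-dimensional by the Poincar\'e-Birkhoff-Witt theorem.
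\qed

Choose a graded, $L(0)$-stable complement $W_i^\circ$ to $\fu_{\leq-1}W_i$, and let $T_i=\bigoplus_r q^r\ot(W_i^\circ)_{\ol r}$. Superscripts on $\cE$ and $\cK$ will refer to the exponent of $t_1$. Thus $\cE^{\geq j}$, $\cE^+$, and $\cE^0$ are the sums of the weight spaces of $\cE$ with $p_1\geq j$, $p_1>0$, and $p_1=0$.

\begin{lemma}\label{generate}
$\cP=U(\cE^{\geq0})(T_1\ot T_2)$.
\end{lemma}
\proof
Let $G$ be the sum of the weight spaces of $\cE$ with $p_0\leq-1$ and $0\leq p_1\leq1$. It contains $t_0^{-j}k_a$ and $t_0^{-j}d_a$ for $j,a\geq1$, and these act on $\cM(W_1)$ as multiples of the oscillators. It also contains $t_0^{-j}t_b(d_a+\delta_{ab}d_0/j)$ for $b\geq 1$. On vectors without oscillators, and modulo multiples of oscillators, this element acts as $q_b\big(E^\circ_{ba}(-j)-\delta_{ab}L(-j)/j\big)$. In the same way, every mode $x(p_0)$ of $\fg$ with $p_0\leq-1$ is obtained from some $t^px\in G$. Hence $\cM(W_1)=T_1+G\,\cM(W_1)$.

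Let the energy of a tensor of vectors of weights $\nu$ and $\nu'$ be $-\re(\langle w_1,\nu\rangle+\langle w_2,\nu'\rangle)$. It is bounded below. For $\xi\in G$ of weight $p$, we have $\langle w_1,p\rangle\leq-1$ and $\langle w_2,p\rangle=-p_0-p_1\geq0$. So in the identity
$$\xi m\ot m'=\xi(m\ot m')-m\ot\xi m',$$
the energies of $m\ot m'$ and $m\ot\xi m'$ are less than that of the left-hand side by at least $1$. The same argument applies to the second factor, since exchanging the first two systems in (\ref{three}) preserves $p_1$. The lemma follows by induction on the energy.
\qed

We now prove Theorem \ref{fusthm}(i). Let $\cN\neq0$ be a submodule. Let $\Sigma\subseteq U(\cK)$ be the set of products of forms whose symbols are units of $\cO$, and let $\widetilde\cN$ be the space of $m\in\cP$ with $\kappa m\in\cN$ for some $\kappa\in\Sigma$. Since $\cK$ is an abelian ideal, we have $\kappa^2\xi=(\kappa\xi+[\kappa,\xi])\kappa$ for all $\xi\in\cE$. Thus $\widetilde\cN$ is a submodule, and $\widetilde\cN=\cP$ by Lemma \ref{separate}.

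The space $T_1\ot T_2$ has a finite basis of weight vectors over the ring of Laurent polynomials in $q$ and $q'$. On vectors that do not involve $v$ or $v'$, the algebra $U(\cK)$ acts by symbols. Hence there is a monomial whose product with each basis vector lies in $\cN$, and we may multiply these products further by $\cO_\cK$. Let $t^r$ be a monomial in $t_2,\ldots,t_N$. Direct calculation gives
\begin{align*}
\phi(t_1^{-1}t^rk_0)&=c\,q_1^{-1}q^r,&\phi(t_0t_1^{-1}t^rk_0)&=-c\,q_1'^{-1}q'^r,\\
\phi(t_0^{-1}k_1)&=c\,u_{11},&\phi(t_0k_1)&=c\,u'_{11},\\
\phi(t_0^{-1}t_1k_0)&=c\,(q_1u_{11}-q'_1),&\phi(t_1k_0)&=c\,(q_1-q'_1u'_{11}).
\end{align*}
So $\cO_\cK$ contains $(q_1/q'_1)^{\pm1}$, and then every monomial in $q,q'$ whose total degree in $q_1,q'_1$ is at most $-2$. Therefore $\cN$ contains all vectors in $T_1\ot T_2$ of weight $\nu$ with $\re\nu_1$ sufficiently negative. By Lemma \ref{generate}, it contains the whole weight space $\cP_\nu$ for such $\nu$. Since $\langle w_1+w_2,\nu\rangle=-\nu_1$, this proves (i).\qed

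\section{Restriction to the Curve}

Let $Y_a(z)$ and $Y'_a(z)$ be the fields by which $t_a$ is represented on the two factors, when $t_0=z$. Thus $Y'_a(z)$ is $z^{\delta_{a1}}$ times the field $Y_a(1/z)$ of the second factor. Let $I$ be the span of the coefficients of the series $Y_a-Y'_a$, for $1\leq a\leq N$, and put $\ol\cP=\cP/I\cP$. Let $\fk^\pm$ be the span of the $t_1^{\pm j}k_a$, and $\fd^\pm$ the span of the $t_1^{\pm j}d_a$, where $j\geq1$ and $a\neq1$.

Let $m\in\cW_{\ol\nu}$ be a tensor of homogeneous eigenvectors of $L(0)$. There is exactly one vector $m_\nu=q^rq'^{r'}\ot m\in\cP$ of weight $\nu$ with $0\leq\re r'_a<1$ for $a\geq2$. For $p\in\Z^{N+1}$, we have
\begin{equation}\label{shift}
m_{\nu-p}=q_1^{-p_0-p_1}\,q_1'^{\,p_0}\,q_2^{-p_2}\cdots q_N^{-p_N}\,m_\nu.
\end{equation}
Extend this notation linearly, and put $\wh m=\sum_\nu m_\nu\in\prod_\nu\cP_\nu$. For $X\in\cP^\vee$, define $\psi_X\in\cW^\vee$ by $\psi_X(m)=X(\wh m)$.

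\begin{lemma}\label{coinv}
(i) For every integer $n\geq1$, we have $I\cP=\cK^+\cP=(\fk^++\cK^{\geq n})\cP$. In particular, $\cE^{\geq0}$ acts on $\ol\cP$.

(ii) The space $\gr\ol\cP$ is a free $\Cx[v,v']$-module. A basis is given by the vectors $m_\nu$, where $m$ runs over a homogeneous basis of $\cW$.
\end{lemma}
\proof
The operators $q_a^{\pm1}$, $u_{aj}$, and $\partial/\partial v_{aj}$ of both factors generate a commutative algebra, which commutes with $I$ and $\cK$. A cyclic submodule of $\cP/I\cP$, or of $\cP/(\fk^++\cK^{\geq n})\cP$, is isomorphic to a quotient ring of this algebra. In that ring the derivatives are nilpotent and almost all zero. Part (i) follows by applying Lemma \ref{abel} of the Appendix to these rings.

The symbols of $Y_a$ and $Y'_a$ are $\gamma_1(t_a)$ and $\gamma_2(t_a)$, and $\cO$ is a localization of the polynomial ring on their nonzero coefficients. The symbols of the coefficients of the $Y_a-Y'_a$ are independent linear forms in these variables, so they form a regular sequence on $\gr\cP$. Since the operators commute, exactness of the Koszul complex shows that $\gr\ol\cP$ is the quotient of $\gr\cP$ by the symbols. This quotient is obtained by imposing $\gamma_1(t_1)=\gamma_2(t_1)=q_1+q'_1z$, and $\gamma_1(t_a)=\gamma_2(t_a)=q_a=q'_a$ for $a\geq2$. This gives (ii).
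\qed

Let $\cZ=\ol\cP{}^\vee$ be the subspace of $\cP^\vee$ annihilated by $\cK^+$. For $\xi\in\cS$, we restrict the expressions (\ref{etaJ}) to $C$, where $K_1=z/y$ and $K_a=0$ for $a\geq2$. This gives a vector $\eta(\xi)\in\cR_C^N$ and a matrix $J=\sum J_{ba}E_{ba}$. Let $\eta_a[j]$ and $\eta_a[j]'$ be the coefficients of $z^j$ in the expansions of $\eta_a$ at $0$ and at $\infty$. Put $\eta=0$ on $L(\fg;\gs)\oplus\cK$, and let $\fs\subseteq\cE$ be the kernel of $\eta$. This is the subalgebra of elements whose vector field part is tangent to $C$. Define operators on $\cW$ by
\begin{gather*}
\pi(t^px)=\pi_0(z^{p_0}y^{p_1}x),\qquad\pi(\omega)=-c\Res_{y=0}\omega|_C,\\
\pi(\xi)=\pi_0(\xi_0z\partial_z+J^\circ)+\Res_{y=0}\big(\mu c\,d_1(\xi_0)\theta K_1-e\,\xi_0+d_0(\xi_1)-K_1d_0(\xi_0)\big)\frac{\dd z}{z}.
\end{gather*}
For $\xi\in\fs$ and $\psi\in\cW^\vee$, write $\xi\psi=-\psi\circ\pi(\xi)$.

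\begin{lemma}\label{restrict}
For all $\xi\in\cE$ and $m\in\cW$, the following holds in $\prod_\nu\ol\cP_\nu$:
\begin{multline}\label{master}
\xi\wh m=\wh{\pi(\xi)m}+\sum_{a=1}^N\Big(\eta_a[0]D_a(0)+\eta_a[0]'D'_a(0)\\
+\sum_{j<0}\eta_a[j]\,t_0^jd_a+\sum_{j>0}\eta_a[j]'\,t_0^jd_a\Big)\wh m.
\end{multline}
In particular, $\psi_{\xi X}=\xi\psi_X$ for all $\xi\in\fs$ and $X\in\cZ$.
\end{lemma}
\proof
The variables $q_a$ and $q'_a$ fix the image of $\wh m$. By the proof of Lemma \ref{coinv}, the fields $Y_a$ and $Y'_a$ therefore act on this image by the expansions of $t_a|_C$ at $0$ and $\infty$. Together with the residue theorem, this proves (\ref{master}) for $\xi\in L(\fg;\gs)\oplus\cK$.

Let $\xi\in\cS$. Passing to the second system of coordinates leaves $\eta_a$, $J$, and $\theta K_a$ unchanged, and changes the sign of $\xi_0$. The terms of (\ref{action}) that do not involve $D_a$ thus contribute
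$$\pi_0(\xi_0z\partial_z+J^\circ)+(\CT_0-\CT_\infty)\big(e\,\xi_0-\mu c\,d_1(\xi_0)\theta K_1\big).$$
Here $(\CT_0-\CT_\infty)f=-\Res_{y=0}f\,\dd z/z$ is the difference of the constant terms of the two expansions of $f$.

The element $t_0^jd_a$ acts on $\cP$ as $D_a(j)+D'_a(-j)$. For $j<0$, the operator $D_a(j)$ in (\ref{action}) is applied to a vector with no oscillators in the second factor, so we may replace it by $t_0^jd_a$. This element acts on $\ol\cP$, which allows us to evaluate the accompanying coefficient of $\eta_a$ on $C$. For $j>0$, $D_a(j)$ annihilates $\wh m$. The second factor is treated in the same way, and we obtain the last two sums in (\ref{master}).

It remains to consider the zero modes. We may assume that $\xi$ has weight $p$. By (\ref{shift}), the eigenvalues of $D_a(0)$ and $D'_a(0)$ on $m_{\nu-p}$ differ from those on $m_\nu$ by $-p_a-\delta_{a1}p_0$ and $\delta_{a1}p_0$. We thus get the first two terms in the parentheses, together with the scalar
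$$-\sum_{a\geq1}p_a\eta_a[0]-p_0\big(\eta_1[0]-\eta_1[0]'\big).$$
Since $\xi$ has divergence zero, $\sum_{a\geq1}p_a\eta_a=-\theta(\xi_0|_C)$, which has no constant term. The remaining scalar is $\Res_{y=0}(d_0(\xi_1)-K_1d_0(\xi_0))\,\dd z/z$, as required.
\qed

Let $o$ be the point $t_0=\exp(\pi\sqrt{-1})$, $t_2=\cdots=t_N=1$. For $\xi\in\cE^{\geq0}$, let $\xi^0$ be its component in $\cE^0$. If $\xi$ is a vector field, we put
$$A=\big(d_b(\xi^0_a)(o)\big)_{b,a\neq1},\qquad\alpha=\xi^0_1(o).$$
We view $A$ as an element of $\sln$ by putting the index $0$ in the place of $1$.

\begin{lemma}\label{tangent}
(i) For $j>0$, the algebras $\fs\cap\cE^{\geq j}$ and $\fu_C^{\geq j}$ act on $\cW^\vee$ by the same set of operators.

(ii) Let $\xi\in\fs\cap\cE^{\geq0}$. Up to positive modes, $\xi$ acts on $\cH$ by an operator $\vartheta(\xi^0)$ that depends only on $\xi^0$. We have $\vartheta(fx)=f(o)\,x(0)$ and $\vartheta(fk_a)=\delta_{a1}\,c\,f(o)$. If $\xi$ is a vector field, then $\xi_a^0(o)=0$ for $a\neq1$, and
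$$\vartheta(\xi^0)=A^\sharp(0)+\alpha\,\big(e-L^\sharp(0)\big).$$
\end{lemma}
\proof
Both parts are clear for $L(\fg;\gs)\oplus\cK$. Let $\xi=\xi^0+t_1\xi^1+\cdots$ be a vector field tangent to $C$, expanded in powers of $t_1$. Near $y=0$ we have $K_1=1-1/y$. Expanding the equations $\eta_a=0$ in $y$ gives
$$\xi^0_a(o)=0\quad(a\neq1),\qquad\xi^1_0(o)=A_{00}-\alpha,\qquad\xi^1_a(o)=A_{0a}\quad(a\geq2).$$
For $a,b\geq2$, the entries of $J$ therefore begin as follows:
$$J_{11}=A_{00}-\alpha+\cdots,\quad J_{b1}=A_{b0}\,y^{-1}+\cdots,\quad J_{1a}=A_{0a}\,y+\cdots,\quad J_{ba}=A_{ba}+\cdots.$$
The vector field on $C$ is $\alpha\,y\,\partial_y+\cdots$, and the residue in the definition of $\pi(\xi)$ is $\mu c\,\xi^1_0(o)-A_{00}=-\ell A_{00}-(1-\ell)\alpha$. Since $\tr(\varpi A)=A_{00}$, we find that $\xi$ acts on $\cH$, up to positive modes, by
$$A^\sharp(0)+\alpha\,\big(1-\ell-L(0)-\varpi(0)\big).$$
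By (\ref{constants}) and (\ref{flow}), this is the formula in (ii).

If $\xi\in\cE^{\geq j}$ with $j>0$, then the residue vanishes, and the same expansion shows that $\xi_0z\partial_z+J^\circ\in\fu_C^{\geq j}$. For the converse, put $\varphi_0=t_1-1-t_0$ and $\varphi_a=t_a-1$ for $a\geq2$, and let $i\geq j$. The field $\xi^{10}(t_0^lt_1^i\varphi_0)$ is tangent to $C$ and restricts to $-z^{l+1}y^{i+1}\partial_z$. The fields $\xi^{ab}(t_0^lt_1^i\varphi_{a'}\varphi_{b'})$, with $a,b\neq1$ and $a',b'\in\{a,b\}$, vanish on $C$. For such a field, $J$ is the matrix of its linear part on the normal bundle of $C$, in the frame $d_1,\ldots,d_N$. In the frame $d_0,d_2,\ldots,d_N$, these linear parts span $y^i\,\Cx[z^{\pm1}]\ot\sln$. Since $d_0=-(z/y)\,d_1$ in the normal bundle, we obtain all the matrices in $\fu_C^{\geq j}$.
\qed

In the next two lemmas, $\fn$ denotes either $\cE^+$ or one of the subalgebras $\fn_n=\cK^++\fd^++\cE^{\geq n}$, where $n\geq1$ is an integer.

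\begin{lemma}\label{transitive}
We have $\eta(\fn)+\Cx^N=\Cx[z^{\pm1}]^N$. If $N\geq2$, then $d_1+\fn$ meets $\fs$. If $N=1$, then $\fs\subseteq\cE'$.
\end{lemma}
\proof
Clearly $\eta(\cE^+)\subseteq\Cx[z^{\pm1}]^N$, so it is enough to treat $\fn=\fn_n$. Let $f$ run over $t_1\Cx[t_1]+t_1^n\Cx[t_0^{\pm1}]$. The restrictions $f|_C$ and the constants span $\Cx[z^{\pm1}]$. The algebra $\fn$ contains $\xi^{10}(f)$, for which $\eta=(\theta f,0,\ldots,0)$. For $a\geq2$, it contains $fd_a$, for which $\eta$ has the single entry $\eta_a=f$. This proves the first claim, and shows that $\eta(\fn)$ contains every $(g,0,\ldots,0)$ with $g\in\Cx[z^{\pm1}]$ and $\CT g=0$.

If $N\geq2$, then $\xi^{02}(t_0^{-1}t_1^n\varphi_2)$ has $\eta=(-y^{n-1},0,\ldots,0)$. Hence $\eta(d_1)\in\eta(\fn)$. If $N=1$, then $\xi^{10}(f)+a\,d_0+b\,d_1$ is tangent to $C$ only when $\dd f-a\,\dd y/y+b\,\dd z/z=0$ on $C$. Taking residues gives $a=b=0$.
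\qed

\begin{lemma}\label{frobenius}
Let $\fa=\ft\oplus\fn$, and extend a weight $\lambda$ to $\fa$ by $\lambda(\fn)=0$. The map $X\mapsto\psi_X$ is a bijection
$$\{X\in\cP^\vee_\lambda\ |\ \fn X=0\}\longrightarrow\{\psi\in\cW^\vee_{\ol\lambda}\ |\ \xi\psi=\lambda(\xi)\psi\hbox{ for all }\xi\in\fa\cap\fs\}.$$
\end{lemma}
\proof
The map $m\mapsto\wh m$ embeds $\cW$ in the $\fa$-module $\prod_\nu\ol\cP_\nu$. By Lemma \ref{restrict}, $\pi$ is then a representation of $\fa\cap\fs$, and the embedding extends to an $\fa$-homomorphism $\Theta$ on the induced module $V=U(\fa)\ot_{U(\fa\cap\fs)}\cW$. This module is graded by $(\Cx/\Z)^{N+1}$. We claim that the component $\Theta_\nu$ induces an isomorphism
$$V_{\ol\nu}\Big/\sum_{d\in\ft}(d-\nu(d))V_{\ol\nu}\longrightarrow\ol\cP_\nu.$$

By Lemma \ref{transitive}, there are vector fields $\zeta_{aj}\in\fn$, for $1\leq a\leq N$ and $j\neq0$, with $\eta(\zeta_{aj})-\eta(t_0^jd_a)\in\Cx^N$. Together with a basis of $\ft$, they form a basis of $\fa$ modulo $\fa\cap\fs$. The left-hand side therefore has a basis consisting of the ordered monomials in the $\zeta_{aj}$, applied to a basis of $\cW_{\ol\nu}$. By (\ref{action}), a vector field raises the degree in $v,v'$ by at most one. Its leading part is linear in $v,v'$, with coefficients in $\cO$ given by the $\eta_a$, and $\cO$ acts on $\wh m$ by evaluation on $C$. So on $\Cx[v,v']\wh m$, the leading part of $\zeta_{aj}$ is multiplication by $-jv_{a,-j}$ if $j<0$, and by $jv'_{aj}$ if $j>0$. The claim now follows from Lemma \ref{coinv}(ii).

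Since $\fn$ is a sum of weight spaces and every $\Theta_\nu$ is surjective, we have $\Theta_\nu(\fn V)=(\fn\ol\cP)_\nu$. Also $\fn$ contains $\cK^+$. Thus $X\mapsto X\circ\Theta_{-\lambda}$ identifies the first space in the lemma with the space of functionals on $V$ that are supported on $V_{-\ol\lambda}$ and transform under $\fa$ by the character $\lambda$. Frobenius reciprocity completes the proof.
\qed

\section{Composition Factors}

Call $X\in\cP^\vee$ {\em singular} if $\cE^+X=0$. By Lemma \ref{tangent}(ii), the $\ft$-component of an element of $(\ft\oplus\cE^+)\cap\fs$ is a multiple of $d_1$. Lemmas \ref{tangent}--\ref{frobenius} thus identify the singular vectors of weight $\lambda$ with the vectors $\psi\in\cH_{\ol\lambda}$ that are annihilated by all positive modes and that satisfy
\begin{equation}\label{resonance}
\big(e-L^\sharp(0)\big)\psi=\lambda_1\psi\qquad\hbox{if }N\geq2.
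\end{equation}

If $\cP$ is reducible, then it has a nonzero quotient on which $\re\nu_1$ is bounded below, by Theorem \ref{fusthm}(i). The functionals on a lowest weight space of this quotient are singular. Conversely, a nonzero singular vector generates a submodule of $\cP^\vee$ on which $\re\lambda_1$ is bounded above. The annihilator of this submodule in $\cP$ is proper and nonzero. This proves Theorem \ref{fusthm}(ii).

For the rest of the section, assume that $\cH=H_1\oplus\cdots\oplus H_s$ as in the theorem. Call a pair $(i,\chi)$ {\em allowed} if $\ol\chi=\epsilon(H_i)$, and if moreover $\chi=0$ when $N\geq2$. Let $L^\sharp(0)=h_i$ on the top of $H_i$. For an allowed pair, let $S_{i,\chi}$ be the span of the singular weight vectors $X$ with $\psi_X\in(H_i)_{\rm top}$ and $\lambda_1=e-h_i+\chi$. The space of all singular vectors is the direct sum of the $S_{i,\chi}$.

\begin{lemma}\label{tops}
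The space $S_{i,\chi}$ is an $\cE^0$-module, isomorphic to the top of $\cM(H_i,\chi)$.
\end{lemma}
\proof
Let $\fs^0$ be the image of $\fs\cap\cE^{\geq0}$ in $\cE^0$. Since $\eta(\cE^0)\subseteq\Cx\,\eta(d_0)+\Cx[z^{\pm1}]^N$, Lemma \ref{transitive} gives $\cE^0=\fs^0+\ft$. Write a weight vector $\zeta\in\cE^0$ as $\zeta'+d$, with $\zeta'\in\fs^0$ and $d\in\ft$. If $X\in S_{i,\chi}$ has weight $\lambda$, then $\zeta X$ is a singular weight vector. By Lemmas \ref{restrict} and \ref{tangent},
$$\psi_{\zeta X}=\big(\vartheta(\zeta')+\lambda(d)\big)\psi_X.$$
This determines $\zeta X$ and shows that it lies in $S_{i,\chi}$.

Now map the top of $\cM(H_i,\chi)$ to $(H_i)_{\rm top}$ by evaluating $q$ at $o$. On each weight space this map is injective, with the same image as $X\mapsto\psi_X$. It satisfies the same formula, by (\ref{top}) in the third system of coordinates. For $N=1$, the constant $\chi$ does not affect $\zeta'$, because $\fs^0\subseteq\cE'$. The two modules are therefore isomorphic.
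\qed

\begin{lemma}\label{split}
If $N\geq2$ and $\epsilon(H_i)=0$, then $U(\cE)S_{i,0}\cong\cM(H_i)$.
\end{lemma}
\proof
Let $Z$ be the largest $\cE^{\geq0}$-submodule of $\cZ$ that is mapped into $H_i$ by $X\mapsto\psi_X$. It contains $S_{i,0}$. We first prove that
\begin{equation}\label{closed}
(Z+\cE Z)\cap\cZ=Z.
\end{equation}
The left-hand side is an $\cE^{\geq0}$-module, so we need only show that $\psi_X\in H_i$ for each of its elements $X$. The image of $\cE^{\geq0}+\fd^-$ under $\eta$ is all of $\cR_C^N$. Hence $\cE=\fs+\cE^{\geq0}+\fd^-$, and we can write
$$X=X_0+\sum_l\zeta_lX_l+\sum_{a\neq1,\ j\geq1}(t_1^{-j}d_a)X_{aj},\qquad\zeta_l\in\fs,\quad X_0,X_l,X_{aj}\in Z.$$
The first two terms are mapped into $H_i$, by Lemma \ref{restrict}. Applying $\omega=t_1^jk_a$, which annihilates $\cZ$, we get $jc\,X_{aj}=\sum_l[\zeta_l,\omega]X_l$. The form $[\zeta_l,\omega]$ is the Lie derivative of $\omega$ along a field tangent to $C$, so its restriction to $C$ is exact. Thus $\psi_{X_{aj}}=0$.

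Now evaluate $X_{aj}$ on (\ref{master}) with $\xi=t_1^{-j}d_a$. The first term on the right gives zero. By (\ref{shift}), each of the vectors $D_b(0)\wh m$ and $D'_b(0)\wh m$ is the sum of a multiple of $\wh m$ and a vector $d\,\wh m$, where $d\in\ft$ does not depend on $m$. Hence $\psi_{\xi X_{aj}}=\psi_{\zeta X_{aj}}$ for some $\zeta\in\cE^0$. This lies in $H_i$, which proves (\ref{closed}).

In particular, $\cK Z\subseteq Z$. For $\xi\in\cE$ and $X\in Z$, the finite sum
$$\xi X-\sum_{a\neq1,\ j\geq1}\frac{1}{jc}\,(t_1^{-j}d_a)\,[t_1^jk_a,\xi]X$$
is annihilated by $\fk^+$, and by $\cK^{\geq n}$ for large $n$. It lies in $\cZ$ by Lemma \ref{coinv}(i), and so in $Z$ by (\ref{closed}). Thus $\cE Z\subseteq Z+\fd^-Z$, and $U(\fd^-)Z$ is an $\cE$-module. Its subspace annihilated by $\fk^+$ is $Z$, because $c\neq0$. Consequently every singular vector in $U(\cE)S_{i,0}$ lies in $Z$, and so in $S_{i,0}$. Every nonzero submodule of $U(\cE)S_{i,0}$ contains a nonzero singular vector. By Lemma \ref{tops}, this module is irreducible and has the same top as $\cM(H_i)$.
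\qed

We are ready to finish the proof of Theorem \ref{fusthm}. For real $\beta$, let $\cF_\beta$ be the submodule of $\cP$ generated by the weight spaces with $\re\nu_1<-\beta$. It is nonzero, and by part (i) every nonzero submodule contains some $\cF_\beta$. Let $\cB_\beta=(\cP/\cF_\beta)^\vee$. This is the largest submodule of $\cP^\vee$ whose weights satisfy $\re\lambda_1\leq\beta$. It contains $S_{i,\chi}$ whenever $\re(e-h_i+\chi)\leq\beta$. When $N\geq2$, we take $\beta$ so large that this holds for all allowed pairs.

The spaces $\fk^\pm$ and $\fd^\pm$, together with $k_1$, span a Heisenberg algebra, and $k_1$ acts on $\cB_\beta$ by $c$. For a subquotient $M$ of $\cB_\beta$, let $\Omega(M)$ be the subspace annihilated by $\fk^++\fd^+$. Then $M\cong\FF\ot\Omega(M)$, and $\Omega$ is an exact functor \cite[Lemma 9.13]{K}. We claim that for every $\lambda$,
\begin{equation}\label{count}
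\dim\Omega(\cB_\beta)_\lambda\leq\sum_{(i,\chi)}\dim\Omega(\cM(H_i,\chi))_\lambda,
\end{equation}
where the sum is over the allowed pairs with $S_{i,\chi}\subseteq\cB_\beta$. The term for $(i,\chi)$ is the dimension of the eigenspace of $e-L^\sharp(0)+\chi$ on $(H_i)_{\ol\lambda}$ with eigenvalue $\lambda_1$. In particular, the right-hand side is finite.

We may assume that $\re\lambda_1\leq\beta$. The space $\Omega(\cB_\beta)_\lambda$ is annihilated by $\cE^{\geq n}$ for large $n$, and hence by $\fn_n$, according to Lemma \ref{coinv}(i). By Lemma \ref{frobenius}, the map $X\mapsto\psi_X$ is injective on it. By Lemmas \ref{restrict} and \ref{tangent}(i), each $\psi_X$ has depth at most $\beta-\re\lambda_1$. In a coefficient module, every nonzero eigenvector of $L(0)$ can be moved to a nonzero vector of the top by positive modes. So $\psi_X$ lies in the sum of the eigenspaces of $L^\sharp(0)-h_i$ on the spaces $(H_i)_{\ol\lambda}$ with eigenvalues at most $\beta-\re\lambda_1$. For $N=1$, this is exactly (\ref{count}). For $N\geq2$, choose $\xi\in(d_1+\fn_n)\cap\fs$. Then $\xi\psi_X=\lambda_1\psi_X$, and $\xi$ acts on $\cH$ as $e-L^\sharp(0)$ plus positive modes. An eigenspace of this triangular operator is no larger than the corresponding eigenspace of its diagonal part. This gives (\ref{count}) again.

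If $N\geq2$, then $\cB_\beta$ contains $\bigoplus_{\epsilon(H_i)=0}\cM(H_i)$ by Lemma \ref{split}, and (\ref{count}) shows that the two are equal. Thus $\cF_\beta$ is independent of $\beta$ for large $\beta$. This submodule $\cP_0$ lies in every nonzero submodule, and so it is irreducible. Dualizing gives part (iii).

Let $N=1$. Order the pairs that contribute to (\ref{count}) by increasing $\re(e-h_i+\chi)$, and consider the submodules generated by the initial segments of the list of spaces $S_{i,\chi}$. Each $S_{i,\chi}$ meets the submodule generated by its predecessors trivially. By Lemma \ref{tops}, the corresponding factor of this chain has $\cM(H_i,\chi)$ as a quotient. So equality holds in (\ref{count}), and these are all the irreducible subquotients $M$ of $\cB_\beta$ with $\Omega(M)_\lambda\neq0$, counted with multiplicity. Finally, the modules $\cB_\beta$ do not stabilize as $\beta$ grows, so $\cP$ has no irreducible submodule. This proves part (iv).\qed

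\section{Example: Verlinde Numbers}

Let $\gs_0=\cdots=\gs_N=1$, and let $c$ be a positive integer. If $N\geq2$, assume that $\ell=1-\mu c$ is a nonnegative integer; this is automatic for $\mu=0$. For a dominant weight $\Lambda$ of level $c$, let $L(\Lambda)$ be the standard $\fghat$-module and $h_\Lambda$ its conformal weight. Let $V_{\mathfrak{sl}}$ be the simple vertex operator algebra of $\slnhat$ at level $\ell$. Let $V_{\rm Vir}$ be the simple Virasoro vertex operator algebra whose central charge brings the total to $24e-2N$. We take
$$W_i=L(\Lambda_i)\ot V_{\mathfrak{sl}}\ot V_{\rm Vir},\qquad i=1,2,$$
with $W_1$ concentrated in degree $\ol r$ and $W_2$ in degree $\ol r'$. Let $n_{\Lambda_1\Lambda_2}^\Lambda$ be the fusion coefficients of $\fghat$ at level $c$, which are given by the Verlinde formula.

The fusion module can be read off from the standard theory of conformal blocks \cite[Chapters 9 and 10]{FB}. Let $\cH'\supseteq\cH$ be the space of functionals annihilated by some $\fu_C^{\geq j}$. A homomorphism from a restricted module $H$ to $\cH'$ is the same as a conformal block on the sphere with $W_1$, $W_2$, and $H$ inserted. Correlation functions are rational, so a field that vanishes on $W_1$ also vanishes on $\cH'$. Hence $\cH'$ is a weak module for the tensor product of the three simple vertex operator algebras. It is completely reducible over the two affine ones \cite{DLM}. Conformal blocks factor over the three algebras, and a vacuum module may be removed from a block. Thus $\cH'$ is the sum over $\Lambda$ of $n_{\Lambda_1\Lambda_2}^\Lambda$ copies of $L(\Lambda^*)\ot V_{\mathfrak{sl}}\ot V'$. Here $L(\Lambda^*)$ is contragredient to $L(\Lambda)$, and $V'$ is the restricted part of the full dual of $V_{\rm Vir}$. The vectors of finite depth in $V'$ form the graded dual, which is $V_{\rm Vir}$ again. Therefore
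$$\cH\cong\bigoplus_\Lambda H_\Lambda^{\oplus n_{\Lambda_1\Lambda_2}^\Lambda},\qquad H_\Lambda=L(\Lambda^*)\ot V_{\mathfrak{sl}}^\sharp\ot V_{\rm Vir}.$$

The spectral flow $V_{\mathfrak{sl}}^\sharp$ is again a standard module, so $H_\Lambda$ is a coefficient module. The eigenvalues of $L^\sharp(0)$ on it lie in $h_\Lambda+\ell(N-1)/2N+\Z$, and $\cH$ has $\ol\lambda_1=-\ol r_1-\ol r'_1$. The defect of $H_\Lambda$ is thus the class of $h_\Lambda+\ell-r_1-r'_1$. The dual $\cM_\Lambda=\cM(H_\Lambda)^\vee$ is a vertex operator module with direction $w_1+w_2$ and with $\fghat$-factor $L(\Lambda)$. Theorem \ref{fusthm} now gives the following rule.

\begin{corollary}
(i) If $N\geq2$, then there is an exact sequence
$$0\longrightarrow\cP_0\longrightarrow\cM(W_1)\ot\cM(W_2)\longrightarrow\bigoplus_{h_\Lambda\in r_1+r'_1+\Z}\cM_\Lambda^{\oplus n_{\Lambda_1\Lambda_2}^\Lambda}\longrightarrow0,$$
where $\cP_0$ is irreducible and lies in every nonzero submodule.

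(ii) If $N=1$, then the irreducible subquotients of $\cM(W_1)\ot\cM(W_2)$ are the modules $\cM(H_\Lambda,\chi)^\vee$ with $\chi\in h_\Lambda+\ell-r_1-r'_1+\Z$ and $n_{\Lambda_1\Lambda_2}^\Lambda\neq 0$. Each has multiplicity $n_{\Lambda_1\Lambda_2}^\Lambda$.\qed
\end{corollary}

For instance, let $\fg$ be of type $E_8$, with $c=1$, $\mu=0$, and $N\geq2$. The tensor product is irreducible unless $r_1+r'_1\in\Z$, in which case it is indecomposable of length two. For $\fg=\mathfrak{sl}_2$ at level $c\geq2$, with the same $\mu$ and $N$, take both $\Lambda_i$ to be the weight of the two-dimensional representation. The tensor product then has length two when $r_1+r'_1$ is congruent to $0$ or $2/(c+2)$ modulo $\Z$, and it is irreducible otherwise.

\appendix
\section{Appendix}

We prove the statement from commutative algebra that was used in Lemma \ref{coinv}. It says that two formal loops lie on a common curve as soon as enough of their residues cancel.

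Let $A$ be a commutative $\Cx$-algebra, with reduced quotient $A_{\rm red}$. For $1\leq a\leq N$, let $Y_a\in A((z))$ and $Y'_a\in A((z^{-1}))$. Assume that $Y_a$ reduces to a unit of $A_{\rm red}[[z]]$, and that $z^{-\delta_{a1}}Y'_a$ reduces to a unit of $A_{\rm red}[[z^{-1}]]$. For $\omega\in\cK$, put
$${\rm res}(\omega)=\Res_{z=0}\omega(z,Y)+\Res_{z=\infty}\omega(z,Y').$$

\begin{lemma}\label{abel}
For every integer $n\geq1$, the following are equivalent:

(i) $Y_a$ and $Y'_a$ have the same coefficients, for all $a$;

(ii) ${\rm res}(\cK^+)=0$;

(iii) ${\rm res}(\fk^++\cK^{\geq n})=0$.
\end{lemma}
\proof
If (i) holds, then the $Y_a$ are Laurent polynomials. For $a\geq2$ they are units of $A[z^{\pm1}]$, because their nonconstant coefficients are nilpotent. A form in $\cK^+$ then has the same Laurent polynomial pullback under $Y$ and $Y'$, which gives (ii). Clearly (ii) implies (iii).

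Assume (iii). Let $\Phi_a=Y_a-Y'_a$, and let $\mathfrak{i}\subseteq A$ be the ideal generated by the coefficients of these series. The vanishing of ${\rm res}(t^pk_0)$ for $p_1\geq n$ says that $Y^r=Y'^r$ for all $r\in\Z^N$ with $r_1\geq n$. In particular, these products are Laurent polynomials. If $F=Y_1^n$, then $F\Phi_a=0$ for all $a$.

Over any residue field of $A$, the series $Y_a$ and $Y'_a$ are expansions of the same rational function $(FY_a)/F$. All positive powers of this function have denominator dividing $F$, so it is a Laurent polynomial. Hence the coefficients of $\Phi_a$ are nilpotent. The coefficients of $F$ in degrees $0$ and $n$ are units, and those outside this range are nilpotent. So $A[z^{\pm1}]/(F)$ is a finitely generated $A$-module. The maps $g\mapsto\CT(g\Phi_a)$ factor through it, and $\mathfrak{i}$ is therefore finitely generated and nilpotent. It suffices to show that $\mathfrak{i}=\mathfrak{i}^2$, so we may assume that $\mathfrak{i}^2=0$.

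Let $G_a$ be the Laurent polynomial that agrees with $Y_a$ in degrees at most $0$ and with $Y'_a$ in positive degrees. It is congruent to both modulo $\mathfrak{i}$, and it is a unit for $a\geq2$. We have $G_1^n\Phi_a=0$. Modulo a nilpotent ideal, $G_1=b_0+b_1z$ with units $b_0$ and $b_1$. Thus $A[z^{\pm1}]/(G_1^n)$ is spanned over $A$ by the powers of $G_1$, and $\theta G_1$ is a unit in it. For all $j\geq1$,
$$0={\rm res}(t_1^jk_0)=j\CT\big(G_1^{j-1}\Phi_1\big),$$
so $\Phi_1=0$. For $a\geq2$, we then have
$$0={\rm res}(t_1^jk_a)=\CT\big(G_1^j\,\theta(\Phi_a/G_a)\big)=-j\CT\big(G_1^{j-1}(\theta G_1)\,G_a^{-1}\Phi_a\big),$$
so $\Phi_a=0$ as well.
\qed

\end{document}
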